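# The Lifetime of Classical Subsystems in Quantum Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adil *et al.* showed that every Hamiltonian admits a factorization of Hilbert space with pointer states. Their general construction needs specially chosen initial states, and its pointer states do not move. For a fixed initial state they found numerically only transient subsystems, whose scaling they left open. We show that for a random Hamiltonian and any fixed initial states, *every* prescribed slow history of a subsystem is realized approximately in some time-independent factorization. It lasts for a time proportional to the environment dimension times the number of states it visits. This can reach a fixed fraction of the Heisenberg time $t_H$, and the scaling is optimal. The histories include complete bases of moving pointer states whose superpositions decohere and leave redundant records. For a system of fixed dimension we also find the late-time minimum of the average linear entropy over all factorizations. For a qubit it is $(1-\ln^2 2)/2$, approached with a correction of exact order $t_H/T$.

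## I. Introduction

An object is something that keeps its identity for a while. In decoherence theory this persistence belongs to the pointer states, which a system can occupy without becoming entangled with its surroundings [1]. But entanglement is defined only after the world has been divided into parts. If we are handed a Hamiltonian and a state, with no division, which objects can we find in them? How long do those objects last?

Several approaches derive the division from the dynamics [2–4]. Adil *et al.* [5] search for factorizations, or "realms", that minimize the time-averaged linear entropy of the system. They prove that labeling the energy eigenstates as product states always gives a basis of static pointer states. They also find moving pointer states numerically for random Hamiltonians, although these do not form a complete basis. Both kinds of solution require the freedom to choose the initial state. When that state is fixed, their search returns solutions with an "extended coherence time", for which they have no analytic description.

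Later work sharpened the question. Loizeau and Sels [6] recast decoupling as a deconvolution of the density of states, and found numerically that random matrices split very accurately. Cao *et al.* [7] obtained lattice theories with propagating wave packets from an arbitrary spectrum. These constructions start from the Hamiltonian and choose states afterwards. Soulas [8] instead fixed the trajectory. He proved that most trajectories cannot be disentangled exactly, and posed the approximate problem.

The available estimates leave room between them. A trajectory that spans no more dimensions than the environment can be placed entirely inside it [8]. Together with the snapshot construction of Ref. [9], this suggests a motionless pure system for a time of the order of the environment dimension. In the other direction, Short and Farrelly [10] bound the fluctuations of a subsystem in terms of the density of energy gaps. Their bound does not identify the best factorization or its entropy.

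Here we treat a time-averaged version of the approximate problem. Theorem 1 realizes an arbitrary prescribed history for given initial states, and Proposition 1 shows that the resulting lifetime has the right order. Theorem 2 gives the optimum at late times.

Section II defines histories. Section III carries out the optimization over factorizations. Section IV states the results and analyzes several special cases. Section V discusses their interpretation, and Section VI concludes. Appendix A collects facts about random matrices, and Appendices B and C prove the results of Section IV.

## II. What is the history of a subsystem?

Let the world $\mathcal H_w$ have dimension $d=d_sd_e$, with $d_s\ge2$. A factorization is a time-independent unitary $B:\mathcal H_w\to\mathcal H_s\otimes\mathcal H_e$. For an initial state $\psi$, let $\rho_s^B(t)$ be the reduced state of $Be^{-iHt}\psi$. The optimal value of the cost of Ref. [5] is

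$$
C_*(T)=\min_B\frac1T\int_0^T\left(1-\operatorname{Tr}\rho_s^B(t)^2\right)dt. \tag{1}
$$

Purity does not tell us what the system is doing, so we also consider a more demanding task. Fix $m$ orthonormal initial states, the columns of an isometry $F:\mathbb C^m\to\mathcal H_w$. A *history* is a family of isometries

$$
V(t):\mathbb C^m\to\mathcal H_s,\qquad 0\le t\le T,
$$

which prescribes the system state for each initial state and each superposition of them. It need not come from a time-independent Hamiltonian. It has *speed* at most $v$ if $\|V(t)-V(t')\|\le v|t-t'|$.

Let $\mu$ be a probability measure on $[0,T]$. It may be uniform, or a discrete set of training times as in Ref. [5]. For a family of maps $X(t)$ defined on $\mathbb C^m$, put

$$
\|X\|_\mu^2=\frac1m\int\|X(t)\|_2^2\,d\mu,\qquad
\omega_X=\frac1m\int X(t)X(t)^\dagger d\mu ,
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We measure the number of states visited by a history by

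$$
d_V=1/\|\omega_V\|,\qquad m\le d_V\le d_s .
$$

If the history covers an $r$-dimensional subspace uniformly, then $d_V=r$.

Given a normalized environment trajectory $\phi(t)$, the error with which the history can be realized is

$$
\varepsilon=\min_B\big\|Be^{-iHt}F-V(t)\otimes\phi(t)\big\|_\mu . \tag{2}
$$

For $m=1$ and uniform $\mu$, the time average of $1-\langle V|\rho_s^B|V\rangle$ is at most $\varepsilon^2$ in the minimizing factorization. Since $\operatorname{Tr}\rho_s^2\ge\langle V|\rho_s|V\rangle^2$, it follows that

$$
C_*(T)\le2\varepsilon^2 . \tag{3}
$$

## III. An analytic search for subsystems

### A. The optimization problem

The minimum in Eq. (2) can be evaluated in closed form. For a family of isometries $X(t)$, define its *Gram operator* $G_X$ on $L^2(\mu)\otimes\mathbb C^m$ by the kernel

$$
G_X(s,t)=\frac1mX(s)^\dagger X(t).
$$

This is a density operator, and it is the same in every factorization. We compare Gram operators in the Bures metric,

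$$
D(G,G')^2=2-2\big\|\sqrt G\sqrt{G'}\big\|_1 .
$$

**Lemma 1.** *Let $X$ and $Y$ be families of isometries with domain $\mathbb C^m$. For any isometry $J$ from the target space of $X$ to that of $Y$, we have $D(G_X,G_Y)\le\|JX-Y\|_\mu$. If the two spaces have the same finite dimension, some unitary attains equality.*

*Proof.* Define $(\hat X\xi)(t)=m^{-1/2}X(t)^\dagger\xi$. Then $G_X=\hat X\hat X^\dagger$ and $\omega_X=\hat X^\dagger\hat X$. We have

$$
\|JX-Y\|_\mu^2=2-2\operatorname{Re}\operatorname{Tr}(J\hat X^\dagger\hat Y).
$$

The real part is at most $\|\hat X^\dagger\hat Y\|_1$, which equals $\|\sqrt{G_X}\sqrt{G_Y}\|_1$ by polar decomposition. In equal finite dimensions, the polar decomposition of $\hat X^\dagger\hat Y$ supplies a unitary that attains this value. ∎

This is Uhlmann's theorem [11], with the world serving as the purifying system. Gram kernels of histories have also been compared in Ref. [12]. The search over $B$ is now replaced by the task of finding a product trajectory with nearly the right Gram operator.

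### B. Hamiltonians and initial conditions

We never optimize the initial states. We consider two settings.

**Arbitrary Hamiltonian.** Here $H$ is any Hamiltonian, with normalized density of states $\nu_H=d^{-1}\sum_k\delta_{E_k}$, and $F$ is Haar random.

**Random Hamiltonian.** Here $H$ is drawn from the Gaussian unitary ensemble (GUE), with weight $e^{-d\operatorname{Tr}H^2/2}$, and $F$ is *any* isometry fixed in advance. The limiting density of states is $\nu_{\rm sc}(E)=\sqrt{4-E^2}/2\pi$. The decoherence time is of order one, and the Heisenberg time at the center of the band is

$$
t_H=2d .
$$

## IV. Results

### A. Before the Heisenberg time

**Theorem 1.** *Let $\nu$ be a probability density supported in $[-2,2]$, with total variation $L$ as a function on $\mathbb R$. For every $T$, every $\mu$, and every history $V$ of speed at most $v$, there is an environment trajectory $\phi(t)=e^{-iH_et}\phi(0)$ with the following properties.*

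*(a) For an arbitrary Hamiltonian and Haar random $F$,*

$$
(\mathbb E\,\varepsilon^2)^{1/2}\le5\sqrt{\frac{mT}{d_ed_V}}+4\sqrt{Lv}+2T\eta+o(1), \tag{4}
$$

*where $\eta$ is the 2-Wasserstein distance between $\nu_H$ and $\nu$.*

*(b) For the GUE and any fixed $F$, take $\nu=\nu_{\rm sc}$, so that $L=2/\pi$. Then Eq. (4) holds with the term $2T\eta$ omitted.*

*The remainder $o(1)$ tends to zero as $d_e\to\infty$, uniformly in all other data.*

The second term asks the history to be slow compared with the bandwidth. The speed may remain constant as $d$ grows. In part (a), the third term is of order $T/d$ whenever the levels lie within $O(1/d)$ of the quantiles of $\nu$ in root mean square.

The first term gives a lifetime of order $d_ed_V/m$. Motion therefore prolongs the life of a subsystem, by the factor $d_V/m$ relative to a static history. This scaling cannot be improved.

**Proposition 1.** *Take the GUE, a fixed $F$, and uniform $\mu$. Suppose that the ranges of all the $V(t)$ lie in one subspace of dimension $r$. Then, even if $V$ and $\phi$ depend on $H$,*

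$$
\mathbb E\,\varepsilon^2\ge1-\sqrt{\frac{5rd_e}{mT}+\frac{3r}{d_s}} . \tag{5}
$$

Consider a slow history that covers $r\le d_s/12$ dimensions uniformly. It is realized accurately when $mT\ll rd_e$. Once $mT\ge20\,rd_e$, its mean squared error exceeds $1/4$. Thus its lifetime is of order $rd_e/m$, for systems of any size.

### B. After the Heisenberg time

We now return to Eq. (1), where the system is free to follow any history. Define $g(x)=x(1-\ln x)$, with $g(0)=0$, and

$$
\bar a_i=g\!\left(\frac i{d_s}\right)-g\!\left(\frac{i-1}{d_s}\right),\qquad
C_\infty=1-\sum_{i=1}^{d_s}\bar a_i^2 .
$$

**Theorem 2.** *Take the GUE and any fixed initial state. For fixed $d_s$ and $d_e\to\infty$, uniformly in $T\ge t_H$,*

$$
C_\infty-43\,d_s\frac{t_H}{T}-o(1)\;\le\;\mathbb E\,C_*(T)\;\le\;C_\infty-\frac{\bar a_1\bar a_2^3}{192}\frac{t_H}{T}+o(1). \tag{6}
$$

*If $d_s$ is allowed to grow and $d_e/\ln^4d\to\infty$, then for all $T$,*

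$$
\mathbb E\,C_*(T)\ge1-\frac2{d_s}-43\,d_s\frac{t_H}{T}-o(1). \tag{7}
$$

For a qubit,

$$
C_\infty=\frac{1-\ln^22}{2}\approx0.2598 .
$$

The minimum over $B$ is taken after $H$ has been drawn, so these bounds apply to every search algorithm.

### C. Analysis

In this subsection $H$ is a GUE Hamiltonian, and all bounds hold in expectation.

**(a) Extended coherence time.** Take $m=1$, uniform $\mu$, and

$$
V(t)=r^{-1/2}\sum_{j=0}^{r-1}e^{-2\pi ijt/T}|j\rangle . \tag{8}
$$

Then $d_V=r$ and $v\le2\pi(r-1)/T$. Choose $r=\min\{d_s,\lceil T/\sqrt{d_e}\rceil\}$. This gives

$$
v\le\frac{2\pi}{\sqrt{d_e}},\qquad
\frac{T}{d_er}\le\max\left\{\frac Td,\frac1{\sqrt{d_e}}\right\}.
$$

Equations (3) and (4) now yield, for every $d_s$,

$$
\mathbb E\,C_*(T)\le100\,\frac{T}{t_H}+o(1). \tag{9}
$$

For fixed $d_s$, Eqs. (6) and (9) settle the scaling of the optimal extended coherence time: it is of order $t_H$. For a balanced split, Eq. (9) extends the time $\sqrt d$ obtained by storing the trajectory in the environment to a time of order $d$.

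**(b) Many qubits at once.** For $r=d_s=2^{n_s}$, Eq. (8) is a product of precessing spins,

$$
V(t)=\bigotimes_{j=0}^{n_s-1}\frac{|0\rangle+e^{-2\pi i2^jt/T}|1\rangle}{\sqrt2}.
$$

Set $T=cd$, so that $v\le2\pi/(cd_e)$. For any desired accuracy, we can first take $c$ small and then take $d_e$ to be a large constant. Hence *all but a bounded number of the qubits of the world* can jointly follow this product trajectory for a fixed fraction of $t_H$.

For $T\gg t_H$, Theorem 2 says that not even one qubit, in any factorization, has average linear entropy appreciably below $0.2598$.

**(c) A complete basis of moving pointer states.** Let $\mathcal H_s$ consist of an $m$-level object and $n_r$ record registers, each of dimension $m$. For $k=0,\dots,m-1$, prescribe

$$
V(t)|k\rangle=e^{-iH_ot}|k\rangle\otimes|r_k(t)\rangle^{\otimes n_r},\qquad
|r_k(t)\rangle=\frac1{\sqrt m}\sum_{j=0}^{m-1}e^{2\pi ijk\vartheta(t)/m}|j\rangle ,
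$$

where $\vartheta(t)=\min\{t/t_0,1\}$ and $H_o$ is any Hamiltonian for the object. The record states coincide at $t=0$ and are orthonormal for $t\ge t_0$. The speed is at most $\|H_o\|+2\pi mn_r/t_0$.

Now count the records as part of the environment. Each of the $m$ moving states $e^{-iH_ot}|k\rangle$ remains pure. Their superpositions decohere by time $t_0$, and every register holds a copy of $k$, as in quantum Darwinism [13].

Fix $m$ and $n_r$, and take $\|H_o\|$ and $1/t_0$ small. Theorem 1 realizes this history for $T\ll d/m^{n_r+1}$, starting from any preassigned $m$-dimensional space of initial states. The mean squared error for each superposition is at most $m\varepsilon^2$. Giving $\mu$ an atom of weight $1/2$ at $t=0$ controls the initial condition as well. This realm combines motion, completeness and einselection, at the price of a small error and a finite lifetime.

**(d) Block diagonal factorization.** The value $C_\infty$ is attained asymptotically within the block diagonal family of Ref. [5]. Sort the energy eigenstates by their *weight in the initial state*, and assign each consecutive group of $d_e$ eigenstates to one system basis state. Theorem 2 shows that, for fixed $d_s$ and $T\gg t_H$, no other factorization does asymptotically better.

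## V. Every world, for a while

The coexistence of realms led Adil *et al.* to ask what could favor one of them. One might hope that supplying the actual state of the world would decide the matter. Theorem 1 shows that it does not. A single trajectory of a single random Hamiltonian contains every sufficiently slow history that fits in the available dimensions. Each occupies its own fixed factorization. Purity, predictable motion and redundant records can all be prescribed, so their presence cannot select a unique realm.

The closest precedent is the clock ambiguity of Albrecht and Iglesias [14], recently extended by Stoica [15]. There one extracts different histories from a timeless state by changing the clock subsystem. Here the time parameter, the Hamiltonian and the trajectory are all held fixed, and the finite spectrum sets a quantitative limit on the ambiguity.

Theorem 2 shows what happens if we demand longer persistence. For a small system observed well beyond $t_H$, the optimal cost is achieved by a factorization with static populations and a nonzero entropy. Such a test removes all the nearly pure histories together. A selection principle for generic worlds must therefore use further structure, such as locality or the complexity of $B$.

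## VI. Conclusions

We have strengthened the existence of pointer states for specially chosen initial conditions to the realization of arbitrary slow histories for given initial conditions. We have also determined the lifetime of these histories and, for small systems, the optimal cost after that lifetime has passed.

Some limitations remain. The errors are averages over time, and the constants are not optimized. The factorization depends on $H$, the initial states, the history and $T$, and we make no claim that it can be implemented efficiently. The converse bounds are proved for the GUE only.

Finally, when $d_s$ grows and the history is unrestricted, Eqs. (7) and (9) place the lifetime only between the orders $t_H$ and $d_st_H$, the upper bound requiring $d_e\gg\ln^4d$. We expect the former to be correct, but have not proved it.

## Appendix A: Properties of the GUE

We use the following standard facts [16]. The eigenvector matrix is Haar distributed and independent of the eigenvalues. In random order, the eigenvalues have density proportional to $e^{-\mathcal U}$, where

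$$
\mathcal U=\frac d2\sum_kE_k^2-2\sum_{k<l}\ln|E_k-E_l| .
$$

They form a determinantal process with kernel

$$
K(x,y)=\sqrt{d/2}\sum_{j<d}h_j\big(x\sqrt{d/2}\big)h_j\big(y\sqrt{d/2}\big),
$$

where the $h_j$ are the orthonormal Hermite functions. The mean density $\nu_d(x)=K(x,x)/d$ converges to $\nu_{\rm sc}$ pointwise on $(-2,2)$, and hence in $L^1(\mathbb R)$ by Scheffé's lemma. Also, $\mathbb P(\|H\|>3)\to0$.

We need four consequences.

*Correlations.* By Hadamard's inequality, the $n$-point function satisfies

$$
\det[K(x_i,x_j)]\le d^n\prod_i\nu_d(x_i). \tag{A1}
$$

*Variances.* The kernel $K(x,y)^2$ is positive semidefinite, so

$$
\operatorname{Var}\sum_kh(E_k)=d\int|h|^2\nu_d-\iint h(x)\overline{h(y)}K(x,y)^2\le d\int|h|^2\nu_d . \tag{A2}
$$

*Bounded density.* Mehler's formula gives $\sum_jz^jh_j(x)^2\le[\pi(1-z^2)]^{-1/2}$ for $0<z<1$. Taking $z^2=1-1/d$, for which $z^{-(d-1)}\le\sqrt e$, we find $\sum_{j<d}h_j^2\le\sqrt{ed/\pi}$. Thus

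$$
\nu_d\le\sqrt{e/2\pi}<2/3 . \tag{A3}
$$

*Level repulsion.* Put $\Gamma=\sum_{k\ne l}(E_k-E_l)^{-2}$. Direct differentiation gives

$$
\nabla^2\mathcal U=d^2+2\Gamma,\qquad
|\nabla\mathcal U|^2=d^2\sum_kE_k^2-2d^2(d-1)+4\Gamma .
$$

Since $e^{-\mathcal U}$ is a polynomial times a Gaussian, its Laplacian integrates to zero. The two expressions therefore have equal expectations. Using $\mathbb E\sum_kE_k^2=d$, we obtain

$$
\mathbb E\,\Gamma=d^2(d-1)/2 . \tag{A4}
$$

## Appendix B: Realizing a history

We show that the actual trajectory and a suitable product trajectory both have Gram operators close to that of an ideal clock.

### 1. The reference operator

Let $P(E)$ be the projector onto the unit vector $t\mapsto e^{iEt}$ in $L^2(\mu)$. For a probability measure $\lambda$ on energies, write $\Lambda_\lambda=\int P(E)\,d\lambda$. Our reference is

$$
G_0=\Lambda_\nu\otimes\mathbb 1/m .
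$$

It is the Gram operator of $\mathbb 1_m\otimes\phi_0(t)$, where $\phi_0(t)=\sqrt{\nu(E)}\,e^{-iEt}\in L^2(\mathbb R)$.

Set $N=\lceil3T\rceil+\lceil\sqrt{d_e}\rceil$. Let $Q$ project onto the $\mathbb C^m$-valued polynomials of degree less than $N$, so that $\operatorname{rank}Q\le mN$. For $|E|\le2$, the Taylor polynomial of $e^{iEt}$ about $T/2$ has error at most $T^N/N!\le(e/3)^N$ on $[0,T]$. Hence

$$
\operatorname{Tr}G_0(1-Q)\le(e/3)^{2N}. \tag{B1}
$$

**Lemma 2.** *Let $G$ be a random density operator with mean $\bar G$. Suppose that $\mathbb E(G-\bar G)^2\le\kappa\bar G$ and $D(\bar G,G_0)\le\gamma$. Then*

$$
\big(\mathbb E\,D(G,G_0)^2\big)^{1/2}\le\sqrt{\kappa mN}+(1+\sqrt2)\gamma+\sqrt2\,(e/3)^N .
$$

*Proof.* We have $D(G,\bar G)\le\|\sqrt G-\sqrt{\bar G}\|_2$. Let $e_j$ be an eigenvector of $\bar G$ with eigenvalue $\lambda_j$, and put

$$
b_j=\mathbb E\big\|(\sqrt G-\sqrt{\lambda_j})e_j\big\|^2 .
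$$

Expanding the square and dropping the negative cross term gives $b_j\le2\lambda_j$. If $\lambda_j>0$, the inequality $|\sqrt x-\sqrt{\lambda_j}|\le|x-\lambda_j|/\sqrt{\lambda_j}$ also gives

$$
b_j\le\lambda_j^{-1}\langle e_j|\mathbb E(G-\bar G)^2|e_j\rangle\le\kappa .
$$

Use the bound $\kappa$ for the $\operatorname{rank}Q$ largest eigenvalues and $2\lambda_j$ for the others. Ky Fan's maximum principle yields

$$
\mathbb E\,D(G,\bar G)^2\le\kappa mN+2\operatorname{Tr}\bar G(1-Q).
$$

The Bures metric cannot increase under the measurement $\{Q,1-Q\}$. Together with Eq. (B1), this gives

$$
[\operatorname{Tr}\bar G(1-Q)]^{1/2}\le\gamma+(e/3)^N .
$$

The triangle inequality completes the proof. ∎

**Lemma 3.** *Let the levels $E_k$ be deterministic or drawn from the GUE. Let $A_1,\dots,A_d$ be positive semidefinite $m\times m$ random matrices, independent of the levels, with $\sum_kA_k=\mathbb 1$. Suppose that*

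$$
\mathbb EA_k=\mathbb 1/d,\qquad \mathbb EA_k^2=(s/d)\mathbb 1,\qquad \mathbb EA_kA_l=\beta\mathbb 1\quad(k\ne l).
$$

*Then $G=m^{-1}\sum_kP(E_k)\otimes A_k$ satisfies*

$$
\mathbb E(G-\bar G)^2\le\frac{s+1/d}{m}\,\bar G .
$$

*Proof.* Squaring $\sum_kA_k=\mathbb 1$ gives $\beta=(1-s)/[d(d-1)]$. Since $A_k^2\le A_k$ and $\mathbb EA_k^2\ge(\mathbb EA_k)^2$, we have $1/d\le s\le1$. Thus $0\le\beta\le d^{-2}$.

Write $\Lambda=d^{-1}\sum_kP(E_k)$. Averaging over the $A_k$ gives

$$
\mathbb E_AG^2=m^{-2}\big[(s-d\beta)\Lambda+d^2\beta\Lambda^2\big]\otimes\mathbb 1\le m^{-2}(s\Lambda+\Lambda^2)\otimes\mathbb 1 .
$$

For the GUE, apply Eq. (A2) to each component of $P(E)\xi$, for an arbitrary vector $\xi$, and sum over components. This gives $\mathbb E\Lambda^2\le\bar\Lambda^2+\bar\Lambda/d$. The same inequality is trivial for deterministic levels. Since $\bar G=\bar\Lambda\otimes\mathbb 1/m$, the claim follows. ∎

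### 2. The actual trajectory

For $X(t)=e^{-iHt}F$, the Gram operator has the form in Lemma 3, with $A_k=F^\dagger|E_k\rangle\langle E_k|F$. In both settings the Haar moments give $s=(m+1)/(d+1)$. Therefore

$$
\mathbb E(G_X-\bar G_X)^2\le\frac3d\,\bar G_X . \tag{B2}
$$

For an arbitrary Hamiltonian, $\bar G_X=\Lambda_{\nu_H}\otimes\mathbb 1/m$. Let $\pi$ be an optimal coupling of $\nu_H$ and $\nu$. In $L^2(\pi)$, the trajectories $e^{-iE(t-T/2)}$ and $e^{-iE'(t-T/2)}$ have Gram operators $\Lambda_{\nu_H}$ and $\Lambda_\nu$. They stay within distance $T\eta/2$ of each other. By Lemma 1, we may take $\gamma_X=T\eta/2$ in Lemma 2.

For the GUE, $\bar G_X=\Lambda_{\nu_d}\otimes\mathbb 1/m$. Comparing $\sqrt{\nu_d}\,e^{-iEt}$ with $\sqrt{\nu_{\rm sc}}\,e^{-iEt}$ shows that we may take

$$
\gamma_X=\|\nu_d-\nu_{\rm sc}\|_1^{1/2}=o(1).
$$

In both cases,

$$
\big(\mathbb E\,D(G_X,G_0)^2\big)^{1/2}\le\sqrt{3mN/d}+(1+\sqrt2)\gamma_X+o(1). \tag{B3}
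$$

### 3. The product trajectory

Draw $y_1,\dots,y_{d_e}$ independently from $\nu$, and set

$$
\phi(t)=d_e^{-1/2}\sum_je^{-iy_jt}|j\rangle,\qquad Y(t)=V(t)\otimes\phi(t).
$$

If $S_y$ denotes multiplication by $e^{iyt}$, then

$$
G_Y=\frac1{d_e}\sum_jS_{y_j}G_VS_{y_j}^\dagger .
$$

The summands are independent, and $\|G_V\|=\|\omega_V\|=1/d_V$. Consequently,

$$
\mathbb E(G_Y-\bar G_Y)^2\le\frac1{d_e}\,\mathbb E\,S_yG_V^2S_y^\dagger\le\frac{\bar G_Y}{d_ed_V}. \tag{B4}
$$

The mean $\bar G_Y$ is the Gram operator of $V(t)\otimes\phi_0(t)$. To compare it with $G_0$, we use the familiar idea of controlling a system by the position of a uniformly moving clock [17].

After a unitary Fourier transform, $\phi_0(t)$ is a wave packet $u(x-t)$, where $u$ is the transform of $\sqrt\nu$. Extend $V$ by constants outside $[0,T]$. The map $(Jh)(x)=V(x)h(x)$ is an isometry from $L^2(\mathbb R;\mathbb C^m)$ to $L^2(\mathbb R;\mathcal H_s)$. Lemma 1 and the speed bound give

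$$
D(G_0,\bar G_Y)^2\le\int|u(x)|^2\min\{4,v^2x^2\}\,dx .
$$

For real $z$ we have $\min\{4,z^2\}\le8(1-\sin z/z)$. This follows from the Taylor bound $1-\sin z/z\ge z^2/6-z^4/120$ when $|z|\le2$, and from $\sin z/z\le1/2$ otherwise. Also,

$$
2\left(1-\frac{\sin vx}{vx}\right)=\frac1v\int_0^v|1-e^{ihx}|^2dh .
$$

Plancherel's theorem therefore gives

$$
D(G_0,\bar G_Y)^2\le\frac4v\int_0^v\big\|\sqrt{\nu(\cdot+h)}-\sqrt\nu\big\|_2^2\,dh
\le\frac4v\int_0^vLh\,dh=2Lv .
$$

Here we used $\|\sqrt f-\sqrt{f'}\|_2^2\le\|f-f'\|_1$ for densities $f,f'$. Lemma 2 now yields

$$
\big(\mathbb E\,D(G_Y,G_0)^2\big)^{1/2}\le\sqrt{\frac{mN}{d_ed_V}}+(1+\sqrt2)\sqrt{2Lv}+o(1). \tag{B5}
$$

### 4. Proof of Theorem 1

Lemma 1 gives $\varepsilon=D(G_X,G_Y)$. Add Eqs. (B3) and (B5), using $d\ge d_ed_V$. Since $m\le d_V$,

$$
\frac{mN}{d_ed_V}\le\frac{3mT}{d_ed_V}+\frac{\sqrt{d_e}+2}{d_e}.
$$

The constants satisfy $(1+\sqrt3)\sqrt3<5$, $(1+\sqrt2)\sqrt2<4$ and $(1+\sqrt2)/2<2$. This proves the bound on average over the $y_j$. Some fixed choice of the $y_j$ does at least as well, and it defines $H_e$. ∎

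### 5. Proof of Proposition 1

Let $\Pi$ project onto the $r$-dimensional subspace. For every $B$,

$$
\|BX-V\otimes\phi\|_\mu^2\ge1-\operatorname{Tr}\big[(\Pi\otimes\mathbb 1)B\omega_XB^\dagger\big]\ge1-\sqrt{rd_e}\,\|\omega_X\|_2 .
$$

The operators $\omega_X$ and $G_X$ have the same nonzero eigenvalues. By Eq. (B2),

$$
\mathbb E\|\omega_X\|_2^2\le\|\bar G_X\|+3/d .
$$

For uniform $\mu$, Plancherel's theorem and Eq. (A3) give $\|\bar G_X\|\le2\pi\|\nu_d\|_\infty/(mT)<5/(mT)$. Jensen's inequality gives Eq. (5). ∎

## Appendix C: The late-time optimum

Write $\psi=\sum_kc_k|E_k\rangle$ and $p_k=|c_k|^2$. The vector $p$ is uniform on the probability simplex and independent of the levels. Sort its entries in decreasing order, divide them into $d_s$ blocks of size $d_e$, and let $a_i$ be the total weight of block $i$.

We may represent $p$ by independent exponential variables divided by their sum. The largest fraction $x$ of a unit exponential distribution carries weight

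$$
\int_{-\ln x}^\infty ye^{-y}dy=g(x).
$$

For fixed $d_s$, the law of large numbers thus gives $a_i\to\bar a_i$ and $d\sum_kp_k^2\to2$ in probability. For arbitrary $d_s$, the Cauchy–Schwarz inequality gives

$$
\mathbb E\sum_ia_i^2\le d_e\,\mathbb E\sum_kp_k^2\le2/d_s . \tag{C1}
$$

### 1. A uniform bound on resonances

Define the largest weight carried by energy gaps in a resolution window:

$$
M_T=\sup_x\sum_{k\ne l}p_kp_l\,\mathbf 1\big[\,|E_k-E_l-x|<2\pi/T\,\big].
$$

**Lemma 4.** *Let $q=\lceil3\ln d\rceil$, $\theta=4q^2/d$ and $\ell=\max\{2\pi/T,d^{-2}\}$. For $d\ge13$,*

$$
\mathbb E\big[M_T\mathbf 1_{\|H\|\le3}\big]\le e\big[2\ell(1+2\theta)+\theta^2\big].
$$

*Proof.* Each window is contained in an interval $I_j=[(j-1)\ell,(j+2)\ell]$ with $j$ an integer. When $\|H\|\le3$, at most $12d^2+5\le d^3$ of these intervals are needed. Put

$$
Z_j=\sum_{k\ne l}p_kp_l\,\mathbf 1[E_k-E_l\in I_j].
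$$

Expand $Z_j^q$ and read its $2q$ indices in order. Each index is either new or repeats an earlier one. Consider a pattern with $n$ distinct indices, of multiplicities $s_1,\dots,s_n$. Its weights have expectation

$$
\frac{\prod_is_i!}{d(d+1)\cdots(d+2q-1)}\le d^{-2q}(2q)^{2q-n}.
$$

By Eq. (A1), the sum over distinct labels is at most $d^n$ times an integral against $n$ independent copies of $\nu_d$. Each repeated index therefore contributes a factor $2q/d$. It has at most $2q$ choices, for a total factor of $\theta$.

Now integrate the pairs in reverse order. A pair containing a new index contributes at most $\|\nu_d\|_\infty|I_j|\le2\ell$, by Eq. (A3). For a pair of two repeated indices, bound the indicator by one. Summing over the four possibilities for each pair gives

$$
\mathbb EZ_j^q\le\big[2\ell(1+2\theta)+\theta^2\big]^q .
$$

Finally, $\mathbb E\max_jZ_j\le(\sum_j\mathbb EZ_j^q)^{1/q}$ and $d^{3/q}\le e$. ∎

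### 2. Lower bounds on the cost

We adapt the gap expansion of Ref. [10], retaining the weights $p_kp_l$. Fix any $B$ and put

$$
R_{kl}=\operatorname{Tr}_e\big(B|E_k\rangle\langle E_l|B^\dagger\big).
$$

Then $\rho_s^B(t)=\sigma+\delta(t)$, where

$$
\sigma=\sum_kp_kR_{kk},\qquad
\delta(t)=\sum_{k\ne l}c_k\bar c_l\,e^{-i(E_k-E_l)t}R_{kl}.
$$

With brackets denoting the average over $[0,T]$,

$$
\langle\operatorname{Tr}\rho_s^2\rangle=\operatorname{Tr}\sigma^2+2\operatorname{Tr}\big(\sigma\langle\delta\rangle\big)+\big\langle\|\delta\|_2^2\big\rangle . \tag{C2}
$$

We bound each term by a quantity independent of $B$.

*Static term.* If $\Pi$ has rank $j$, then $\Pi\otimes\mathbb 1$ has rank $jd_e$. Hence $\operatorname{Tr}\Pi\sigma\le a_1+\dots+a_j$. The spectrum of $\sigma$ is therefore majorized by $(a_i)$, and

$$
\operatorname{Tr}\sigma^2\le\sum_ia_i^2 .
$$

*Cross term.* Let $\Delta$ be the off-diagonal part, in the energy basis, of the time-averaged global state. Then

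$$
2\operatorname{Tr}\big(\sigma\langle\delta\rangle\big)=2\operatorname{Tr}\big[(\sigma\otimes\mathbb 1)B\Delta B^\dagger\big]\le2\sqrt{d_e}\,\|\Delta\|_2 .
$$

We have $|\langle e^{-i\Omega t}\rangle|\le2/(T|\Omega|)$ and $\mathbb Ep_kp_l=1/[d(d+1)]$ for $k\ne l$. Equation (A4) gives $\mathbb E\|\Delta\|_2^2\le2d/T^2$. The expectation of our bound on the cross term is thus at most

$$
2\sqrt{2dd_e}/T\le dd_s/T .
$$

*Fluctuating term.* The nonnegative function

$$
\Phi(t)=\frac{\pi^2}{4}\left[\frac{\sin(\pi(t-T/2)/T)}{\pi(t-T/2)/T}\right]^2
$$

is at least one on $[0,T]$. Its Fourier transform satisfies

$$
\left|\frac1T\int_{\mathbb R}\Phi(t)e^{-i\Omega t}dt\right|=\frac{\pi^2}{4}\left(1-\frac{|\Omega|T}{2\pi}\right)_+ .
$$

For $\alpha=(k,l)$ with $k\ne l$, put $x_\alpha=\sqrt{p_kp_l}$ and $r_\alpha=\|R_{kl}\|_2$. Write $\alpha\sim\alpha'$ when the two energy gaps differ by less than $2\pi/T$. Then

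$$
\big\langle\|\delta\|_2^2\big\rangle\le\frac{\pi^2}4\sum_{\alpha\sim\alpha'}x_\alpha r_\alpha x_{\alpha'}r_{\alpha'}
\le\frac{\pi^2}4\sum_{\alpha\sim\alpha'}x_\alpha^2r_{\alpha'}^2
\le\frac{\pi^2}4M_T\sum_\alpha r_\alpha^2 .
$$

The middle step uses $2ab\le a^2+b^2$ and the symmetry of $\sim$. For an orthonormal operator basis $O_j$ of $\mathcal H_s$,

$$
\sum_{k,l}\|R_{kl}\|_2^2=\sum_{j=1}^{d_s^2}\|O_j\otimes\mathbb 1\|_2^2=dd_s .
$$

By Lemma 4, the expected contribution on the event $\|H\|\le3$ is at most

$$
\pi^3e\,(1+2\theta)\frac{dd_s}{T}+O\!\left(\frac{\ln^4d}{d_e}\right).
$$

On the complementary event we bound the whole purity by one. Since $\pi^3e<84.3$ and $\theta\to0$, for all sufficiently large $d$ we obtain

$$
1-\mathbb E\,C_*(T)\le\mathbb E\sum_ia_i^2+\frac{86\,dd_s}{T}+O\!\left(\frac{\ln^4d}{d_e}\right)+\mathbb P(\|H\|>3).
$$

Using $t_H=2d$, the limit $a_i\to\bar a_i$ proves the left inequality in Eq. (6), and Eq. (C1) proves Eq. (7).

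### 3. The matching upper bound

Fix $d_s$. Let $\psi_i(t)$ be the normalized component of $\psi(t)$ in block $i$ of the sorted eigenstates. Choose unitaries $U_i$ from these blocks onto $\mathcal H_e$, and define $B$ so that

$$
B\psi(t)=\sum_i\sqrt{a_i}\,|i\rangle\otimes U_i\psi_i(t).
$$

At every time,

$$
\operatorname{Tr}\rho_s^B(t)^2\ge\sum_ia_i^2+2a_1a_2\big|\langle U_1\psi_1(t)|U_2\psi_2(t)\rangle\big|^2 . \tag{C3}
$$

We choose $U_2$ to align the first two components during an initial interval. Set $T_0=\bar a_2^2d/48$, and use the uniform measure on $[0,T_0]$ in Appendix B, with $m=1$.

Condition on the sorted values of $p$. Their assignment to levels is a uniformly random permutation. For $i=1,2$, Lemma 3 therefore applies to the Gram operator $G_i$ of $\psi_i$, with $A_k=p_k/a_i$ on block $i$ and $A_k=0$ elsewhere. The mean of $G_i$ is $\Lambda_{\nu_d}$.

With probability tending to one, the sorted values satisfy

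$$
s+\frac1d\le\frac{\sum_kp_k^2}{a_2^2}+\frac1d\le\frac4{\bar a_2^2d}.
$$

For such values, Lemma 2 with $N=3T_0+o(d)$ and $\gamma=o(1)$ gives $\mathbb E\,D(G_i,G_0)^2\le1/4+o(1)$. Hence

$$
\mathbb E\,D(G_1,G_2)^2\le1+o(1).
$$

By Lemma 1, we can choose $U_2$ so that the average overlap on $[0,T_0]$ has real part $1-D(G_1,G_2)^2/2$. Two applications of Jensen's inequality give

$$
\mathbb E\,\frac1{T_0}\int_0^{T_0}\big|\langle U_1\psi_1|U_2\psi_2\rangle\big|^2dt\ge\frac14-o(1).
$$

For $T\ge t_H>T_0$, the last term of Eq. (C3) thus contributes at least

$$
\frac{\bar a_1\bar a_2T_0}{2T}-o(1)=\frac{\bar a_1\bar a_2^3}{192}\frac{t_H}{T}-o(1)
$$

to the expected average purity. This proves the right inequality in Eq. (6), and completes the proof of Theorem 2. ∎
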